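\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\def\al{\alpha}
\def\w{\wedge}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\om{\omega}
\def\tom{\tilde{\omega}}
\def\Om{\Omega}
\def\Up{\Upsilon}
\def\vp{\varphi}
\def\ip{\mathbin{\lrcorner}}

\begin{document}

\title{A short proof of the K\"ahler construction of Spin(7) metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fowdar constructed torsion free $Spin(7)$-structures with $\T^2$ symmetry from families of K\"ahler forms on a complex surface or a complex curve. We give one short proof of both constructions. In suitable variables the $Spin(7)$ form is polynomial, and its exterior derivative is a sum of contractions of the algebraic relations satisfied by a K\"ahler form and a holomorphic volume form. No Hodge star or intrinsic torsion has to be computed. The same formulae, read backwards, give the K\"ahler reduction.
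\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns torsion free $Spin(7)$-structures $(N^8,\Phi)$ which are invariant under a two-torus with orthogonal generators, and whose quotient $P^6$ is K\"ahler. Fowdar \cite{Fowdar} showed how to build such structures from a family of K\"ahler forms on a complex surface $M^4$ or on a complex curve $\Sigma^2$. His main results are \cite[Corollary 4.4 and Theorem 10.1]{Fowdar}. We prove them, with no additional hypotheses, as Theorems \ref{first} and \ref{second}. The opposite passage, from $N^8$ down to $M^4$ or $\Sigma^2$, is Theorem \ref{converse}.

\medskip
\noindent\textbf{Motivation.}
The construction is modelled on that of Apostolov and Salamon \cite{AS} for $G_2$ metrics, and it generalises an example of Gibbons, L\"u, Pope and Stelle \cite{GLPS}. Its final equations are much simpler than their derivation. In \cite{Fowdar} one divides by one circle at a time, splits the curvature forms and the equation $d\Phi=0$ into irreducible $SU(3)$-modules, and solves for the intrinsic torsion of $P^6$. The surface case then leads to a non-linear ODE. The curve case needs a second reduction, for which the reader is referred to the method of the first.

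We keep the geometric route through $P^6$, but none of these steps. Let $s^{-1}$ and $y^{-1}$ be the lengths of the two generators, both measured in $N^8$, and let $\eta,\xi$ be the connection forms. As in \cite{AS}, we use the holomorphic volume form $\Psi=\Psi^++i\Psi^-$ of $P^6$, whose norm is not constant. Then
\[
\Phi=\eta\w\xi\w\om+y\,\eta\w\Psi^+-s\,\xi\w\Psi^-+\tfrac12s^2y^2\om^2 .
\]
Let $U$ and $W$ be the Hamiltonian vector fields of $-y$ and $s$. If $d\xi=-U\ip\Psi^+$ and $d\eta=W\ip\Psi^-$, the terms of $d\Phi$ group together as
\begin{align*}
d\Phi={}&\eta\w\big(U\ip(\om\w\Psi^+)\big)+\xi\w\big(W\ip(\om\w\Psi^-)\big)\\
&+\tfrac12(sU-yW)\ip\big(\Psi^+\w\Psi^--\tfrac23sy\,\om^3\big).
\end{align*}
The first two forms being contracted vanish by type, and the third by the normalisation of $\Psi$. This is Proposition \ref{key}. It remains only to write down $\om$ and $\Psi$, and one computation does this for surfaces and curves together. The ODE becomes $d^2s/dy^2=0$.

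The ingredients are not new. The contraction identities \eqref{c1} and \eqref{c2} are standard, see for instance \cite[\S 2.1]{Cavalleri}, and the first of them underlies \cite[Proposition 1]{AS}. The vector fields $U,W$ and the formulae for $d\xi,d\eta$ are from \cite[\S 3.2]{Fowdar}, where they are deduced from the torsion analysis; the function $y$ also appears there. Lemma \ref{ansatz} is a case of the ansatz of LeBrun \cite{LeBrun} and Pedersen--Poon \cite{PP}, and we include its proof. Our contribution is the observation that these suffice. More general systems of equations were obtained by Madsen \cite{Madsen} for $\T^3$ symmetry, which includes the surface case, and by Cavalleri \cite{Cavalleri} for $\T^2$ symmetry. We use neither.

\medskip
\noindent\textbf{Outline of paper.}
Section \ref{setup} contains the linear algebra and section \ref{kahler} the two computations. The main theorems are read off in sections \ref{surfaces} and \ref{curves}. Section \ref{reduction}, on which they do not depend, proves the converse.

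\section{$\T^2$-invariant $Spin(7)$-structures}\label{setup}

\subsection{The basics}
Given a coframe $e^0,\dots,e^7$, put
\[
\om_0=e^{23}+e^{45}+e^{67},\qquad
\Om_0^++i\Om_0^-=(e^2+ie^3)\w(e^4+ie^5)\w(e^6+ie^7).
\]
A $Spin(7)$-structure is a $4$-form which at each point equals
\begin{equation}\label{model}
e^0\w(e^1\w\om_0+\Om_0^+)+(\tfrac12\om_0^2-e^1\w\Om_0^-)
\end{equation}
in some coframe. Its metric makes this coframe orthonormal, and it is torsion free if and only if it is closed \cite{Fernandez,Bryant}. The two brackets in \eqref{model} are the model $G_2$ $3$-form and its dual $4$-form. On an almost complex six-manifold, a positive $(1,1)$-form $\om$ and a $(3,0)$-form $\Om$ with $\Om^+\w\Om^-=\frac23\om^3$ are pointwise equal to $\om_0$ and $\Om_0$: take a unitary coframe and adjust one phase.

Our conventions are $g_\om=\om(\cdot,J\cdot)$ and $d^cf=df\circ J$, so that $d^cf+i\,df$ has type $(1,0)$. Pullbacks are left implicit. Circles are copies of $\R/\Z$, so a closed $2$-form is the curvature of a connection on a circle bundle exactly when it is \emph{integral}, i.e.\ has integer periods.

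\subsection{The general setup}
Let $(P^6,J)$ be an almost complex manifold with a positive $(1,1)$-form $\om$, a $(3,0)$-form $\Psi=\Psi^++i\Psi^-$ and positive functions $s,y$ such that
\begin{equation}\label{norm}
\Psi^+\w\Psi^-=\tfrac23\,sy\,\om^3 .
\end{equation}
Let $N^8\to P^6$ be a principal $\T^2$ bundle with connection $(\eta,\xi)$. By \eqref{norm} we may substitute
\begin{equation}\label{subst}
e^0=s^{-1}\eta,\qquad e^1=y^{-1}\xi,\qquad \om_0=sy\,\om,\qquad \Om_0=sy\,\Psi
\end{equation}
in \eqref{model}. This gives a $Spin(7)$-structure and its metric:
\begin{align}
\Phi&=\eta\w\xi\w\om+y\,\eta\w\Psi^+-s\,\xi\w\Psi^-+\tfrac12s^2y^2\om^2,\label{Phi}\\
g_\Phi&=s^{-2}\eta^2+y^{-2}\xi^2+sy\,g_\om .\label{metric}
\end{align}
The first bracket of \eqref{model} becomes $s\vp$, where
\[
\vp:=\xi\w\om+y\,\Psi^+ .
\]
So $\vp$ is a $G_2$-structure on the circle bundle $L^7\to P^6$ carrying $\xi$. As the dual $4$-form is homogeneous of degree $4/3$ in the $3$-form, $\Phi=\eta\w\vp+s^{4/3}*_\vp\vp$.

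Differentiating \eqref{Phi} gives
\begin{equation}\label{dPhi}
d\Phi=\eta\w\xi\w d\om-\eta\w E_1+\xi\w E_2+E_3,
\end{equation}
where $E_1,E_2,E_3$ are the following forms on $P^6$:
\begin{gather*}
E_1=d\xi\w\om+d(y\Psi^+),\qquad E_2=d\eta\w\om+d(s\Psi^-),\\
E_3=y\,d\eta\w\Psi^+-s\,d\xi\w\Psi^-+\tfrac12d(s^2y^2\om^2).
\end{gather*}

For every tangent vector $V$ of $P^6$ we have
\begin{gather}
(V\ip\Psi^\pm)\w\om=-(V\ip\om)\w\Psi^\pm,\label{c1}\\
(V\ip\Psi^+)\w\Psi^-=-(V\ip\Psi^-)\w\Psi^+=sy\,(V\ip\om)\w\om^2.\label{c2}
\end{gather}
Indeed, $\om\w\Psi$ and $(V\ip\Psi)\w\Psi$ vanish by type. Contracting the former with $V$ gives \eqref{c1}, and the imaginary part of the latter gives the first equality in \eqref{c2}. The second then follows by contracting \eqref{norm} with $V$.

\section{The K\"ahler condition}\label{kahler}

\subsection{From six to eight dimensions}
Define vector fields $U,W$ on $P^6$ by
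\[
U\ip\om=-dy,\qquad W\ip\om=ds .
\]

\begin{Prop}\label{key}
Suppose that $\om$ and $\Psi$ are closed and that
\begin{equation}\label{curv}
d\xi=-U\ip\Psi^+,\qquad d\eta=W\ip\Psi^- .
\end{equation}
Then $d\Phi=0$ and $d\vp=0$. For the latter only the condition on $d\xi$ is needed.
\end{Prop}

\begin{proof}
By \eqref{c1}, $d\xi\w\om=-dy\w\Psi^+$ and $d\eta\w\om=-ds\w\Psi^-$. Hence $d\vp=E_1=0$ and $E_2=0$. By \eqref{c2},
\[
E_3=sy\,\big(-y\,ds-s\,dy+d(sy)\big)\w\om^2=0.\qedhere
\]
\end{proof}

\subsection{From the base to six dimensions}\label{base}
Let $k=1$ or $2$, and let $B$ be a complex manifold of complex dimension $3-k$ with a nowhere vanishing holomorphic form $\Up$ of top degree. Let $D\subset\R^k$ be a product of open intervals, with coordinates $t_j$, and write $\partial_j=\partial/\partial t_j$. Take a positive $(1,1)$-form $\tom$ and positive functions $u_1,\dots,u_k$ on $B$, all depending smoothly on $t\in D$. On a principal $\T^k$ bundle $P^6\to B\times D$ with connection $(\al_j)$ and generators $U_j$, put
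\begin{equation}\label{forms}
\theta_j=\al_j-iu_j\,dt_j,\qquad
\om=\tom+\sum_j dt_j\w\al_j,\qquad
\Psi=\theta_1\w\dots\w\theta_k\w\Up .
\end{equation}
Define $J$ by declaring the $\theta_j$ and the $(1,0)$-forms of $B$ to have type $(1,0)$. Then $\Psi$ has type $(3,0)$. Since $\frac i2\theta_j\w\bar\theta_j=u_j\,dt_j\w\al_j$, the form $\om$ is positive of type $(1,1)$, and
\begin{equation}\label{gom}
g_\om=g_{\tom}+\sum_j(u_j^{-1}\al_j^2+u_j\,dt_j^2),\qquad U_j\ip\om=-dt_j .
\end{equation}
Writing $d_B$ and $d^c_B$ for the operators on $B$ at fixed $t$, we set
\[
F_j:=\partial_j\tom-d_B^cu_j\w dt_j .
\]
If
\begin{equation}\label{easy}
d_B\tom=0\qquad\text{and}\qquad\partial_lu_j=0\ \text{ for } l\neq j,
\end{equation}
then
\begin{equation}\label{dF}
dF_j=\sum_l\big(\partial_l\partial_j\tom-\delta_{jl}\,d_Bd_B^cu_j\big)\w dt_l .
\end{equation}
The differential equations in the main theorems will say just that $dF_j=0$.

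\begin{Lemma}\label{ansatz}
If \eqref{easy} holds and $d\al_j=F_j$ for all $j$, then $\om$, $\Psi$ and the forms $\theta_j\w\Up$ are closed.
\end{Lemma}

\begin{proof}
The forms $\partial_j\tom$ and $d^c_Bu_j+i\,d_Bu_j$ have types $(1,1)$ and $(1,0)$ on $B$, so their products with $\Up$ vanish. Thus, for any data as in \eqref{forms}, and with $\rho_j:=d\al_j-F_j$,
\begin{align}
d\om&=d_B\tom-\sum_jdt_j\w\rho_j,\label{dom}\\
d(\theta_j\w\Up)=d\theta_j\w\Up&=\Big(\rho_j-i\sum_l\partial_lu_j\,dt_l\w dt_j\Big)\w\Up .\label{dtheta}
\end{align}
Under our hypotheses the right hand sides vanish. Then $d\Psi=0$ too, since each of its terms contains a factor $d\theta_j\w\Up$.
\end{proof}

\section{Construction I: complex surfaces}\label{surfaces}

\begin{Th}[{\cite[Theorem 4.1 and Corollary 4.4]{Fowdar}}]\label{first}
Let $M^4$ be a complex surface with a holomorphic $(2,0)$-form $\om_2+i\om_3$, and let $s(y)$ be a positive function on an open interval $I\subset\R^+$. Let $\tom(y)$ and $u(y)$, for $y\in I$, be families of K\"ahler forms and positive functions on $M^4$ such that
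\begin{gather}
\tfrac12u\,(\om_2+i\om_3)\w(\om_2-i\om_3)=sy\,\tom\w\tom,\label{I1}\\
\partial_y^2\tom=d_Md_M^cu .\label{I2}
\end{gather}
\begin{enumerate}
\item The right hand sides of
\[
d\al=\partial_y\tom-d_M^cu\w dy,\qquad d\xi=-\om_2
\]
are closed. If they are integral, the corresponding $\T^2$ bundle $L^7$ over $M^4\times I$ carries the closed $G_2$-structure
\[
\vp=\xi\w(\tom+dy\w\al)+y\,\om_2\w\al+yu\,\om_3\w dy .
\]
\item Suppose also that $s=Ay-c$ for constants $A,c$, with $A\om_3$ integral. Then on the circle bundle $N^8\to L^7$ with $d\eta=-A\om_3$, the form $\Phi=\eta\w\vp+s^{4/3}*_\vp\vp$ is a torsion free $Spin(7)$-structure, with metric
\[
g_\Phi=s^{-2}\eta^2+y^{-2}\xi^2+sy\,(u^{-1}\al^2+u\,dy^2+g_{\tom}).
\]
\end{enumerate}
\end{Th}

\begin{proof}
In subsection \ref{base} take $k=1$, $(t_1,u_1,\al_1)=(y,u,\al)$ and $\Up=\om_2+i\om_3$, which has no zeros by \eqref{I1}. By \eqref{dF}, equation \eqref{I2} says that $F_1$ is closed. Lemma \ref{ansatz} gives closed forms
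\[
\om=\tom+dy\w\al,\qquad \Psi=(\al-iu\,dy)\w\Up .
\]
We have
\[
\Psi^+\w\Psi^-=\tfrac i2\Psi\w\bar\Psi=u\,dy\w\al\w\Up\w\bar\Up,\qquad
\tfrac23\om^3=2\,dy\w\al\w\tom^2,
\]
so \eqref{norm} is \eqref{I1}. Finally $U=U_1$ and $W=-s'(y)U_1$, so
\begin{equation}\label{curvI}
-U\ip\Psi^+=-\om_2,\qquad W\ip\Psi^-=-s'(y)\,\om_3 .
\end{equation}
Both parts follow from Proposition \ref{key}, and the metric from \eqref{metric} and \eqref{gom}.
\end{proof}

\begin{Rem}
For $A\neq0$, substituting $y=(s+c)/A$, $dy=A^{-1}ds$ and $\partial_y=A\,\partial_s$ gives the formulae of \cite[Corollary 4.4]{Fowdar}. Those of \cite[Theorem 4.1]{Fowdar} use the parameter $H=ys^{1/3}$. The curvature of $\eta$ prescribed there is $-s'(y)\om_3$, which is closed only if $s$ is affine in $y$, so part (2) loses nothing. The case $s=1$ is the construction of \cite{AS}. Integrality is a standing assumption in \cite{Fowdar}, and it holds over any ball in $M^4$.
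\end{Rem}

\section{Construction II: complex curves}\label{curves}

\begin{Th}[{\cite[Theorem 10.1]{Fowdar}}]\label{second}
Let $\Sigma^2$ be a complex curve with a holomorphic $(1,0)$-form $\Up_1-i\Up_2$, and let $s,y$ range over open intervals $I_s,I_y\subset\R^+$. Let $\tom(s,y)$ be a family of K\"ahler forms, and $u(y)$, $w(s)$ families of positive functions on $\Sigma^2$, such that
\begin{gather}
sy\,\tom=-uw\,\Up_1\w\Up_2,\label{II1}\\
\partial_y^2\tom=d_\Sigma d_\Sigma^cu,\qquad
\partial_s^2\tom=d_\Sigma d_\Sigma^cw,\qquad
\partial_y\partial_s\tom=0.\label{II2}
\end{gather}
Then the right hand sides of
\begin{equation}\label{II3}
d\al=\partial_y\tom-d_\Sigma^cu\w dy,\qquad
d\kappa=-\partial_s\tom+d_\Sigma^cw\w ds
\end{equation}
are closed and, if integral, define a $\T^2$ bundle $P^6\to\Sigma^2\times I_s\times I_y$. The right hand sides of
\begin{equation}\label{II4}
d\xi=\Up_1\w\kappa+w\,\Up_2\w ds,\qquad
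d\eta=\al\w\Up_2+u\,dy\w\Up_1
\end{equation}
are closed on $P^6$ and, if integral, define a $\T^2$ bundle $N^8\to P^6$. It carries a torsion free $Spin(7)$-structure with metric
\[
g_\Phi=s^{-2}\eta^2+y^{-2}\xi^2+sy\,(u^{-1}\al^2+u\,dy^2+w^{-1}\kappa^2+w\,ds^2+g_{\tom}).
\]
\end{Th}

\begin{proof}
In subsection \ref{base} take $k=2$,
\[
(t_1,u_1,\al_1)=(y,u,\al),\qquad(t_2,u_2,\al_2)=(-s,w,\kappa),
\]
and $\Up=\Up_1-i\Up_2$, which has no zeros by \eqref{II1}. Then \eqref{easy} holds and the forms in \eqref{II3} are $F_1,F_2$. By \eqref{dF}, equations \eqref{II2} say that they are closed. Lemma \ref{ansatz} gives closed forms
\[
\om=\tom+dy\w\al+\kappa\w ds,\qquad
\Psi=(\al-iu\,dy)\w(\kappa+iw\,ds)\w\Up .
\]
With $\nu=dy\w\al\w\kappa\w ds$ we have
\[
\Psi^+\w\Psi^-=-4uw\,\nu\w\Up_1\w\Up_2,\qquad\tfrac23\om^3=4\,\nu\w\tom,
\]
so \eqref{norm} is \eqref{II1}. Finally $U=U_1$ and $W=U_2$, so
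\[
-U\ip\Psi^+=-\operatorname{Re}(\theta_2\w\Up),\qquad
W\ip\Psi^-=-\operatorname{Im}(\theta_1\w\Up).
\]
These are the forms in \eqref{II4}, and they are closed by Lemma \ref{ansatz}. Proposition \ref{key} gives $d\Phi=0$, and \eqref{metric} and \eqref{gom} give the metric.
\end{proof}

\begin{Rem}
Over a disc in $\Sigma^2$ all four forms are exact, hence integral. For those in \eqref{II4} this is because $P^6$ then deformation retracts onto a fibre, on which they vanish.
\end{Rem}

\section{The K\"ahler reduction}\label{reduction}

Now let $\Phi$ be any $Spin(7)$-structure on $N^8$ which is invariant under a free $\T^2$ action with orthogonal generators $X,Y$, and put $s=\|X\|^{-1}$, $y=\|Y\|^{-1}$. The group $Spin(7)$ is transitive on $S^7$, and the stabiliser $G_2$ is transitive on $S^6$ \cite{Bryant}. So at each point \eqref{model} holds in a coframe whose dual frame begins with $sX,yY$. The forms $\eta,\xi,\om,\Psi$ defined by \eqref{subst} depend only on $\Phi,X,Y$, and are therefore invariant. Thus $\Phi$ is of the form \eqref{Phi} over $P^6=N^8/\T^2$. Replacing $(X,Y)$ by $(Y,-X)$ exchanges $s$ and $y$, multiplies $\Psi$ by $i$, and leaves $\om$ and $J$ unchanged.

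\begin{Th}[{cf.\ \cite[\S\S 3, 4, 10]{Fowdar}}]\label{converse}
Suppose that $d\Phi=0$ and that $J$ is integrable.
\begin{enumerate}
\item The forms $\om$ and $\Psi$ are closed and \eqref{curv} holds. The vector fields $U,W$ commute and preserve $\om$, $\Psi$, $J$, $s$ and $y$.
\item On an open set where $(s,y)$ has rank one, $\Phi$ is locally given by Theorem \ref{first}, possibly after replacing $(X,Y)$ by $(Y,-X)$.
\item On an open set where $(s,y)$ has rank two and $g_\om(U,W)=0$, $\Phi$ is locally given by Theorem \ref{second}.
\end{enumerate}
\end{Th}

\begin{proof}
(1) By \eqref{dPhi}, $d\om$, $E_1$, $E_2$ and $E_3$ all vanish. As $J$ is integrable, $d\Psi$ has type $(3,1)$, so $d\Psi=\gamma\w\Psi$ for a real $1$-form $\gamma$. Define $U',W'$ by
\[
U'\ip\om=-(dy+y\gamma),\qquad W'\ip\om=ds+s\gamma .
\]
By \eqref{c1},
\[
E_1=(d\xi+U'\ip\Psi^+)\w\om,\qquad E_2=(d\eta-W'\ip\Psi^-)\w\om .
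\]
In dimension six, multiplication by $\om$ is injective on $2$-forms and multiplication by $\om^2$ is injective on $1$-forms. So \eqref{curv} holds with $U',W'$ in place of $U,W$. Then \eqref{c2} gives $E_3=-2s^2y^2\gamma\w\om^2$, whence $\gamma=0$. This proves the first assertion.

The form $\mathcal L_U\Psi=d(U\ip\Psi)$ has type $(3,0)+(2,1)$, and its real part is $-dd\xi=0$. Hence it is zero. Using imaginary parts, $\mathcal L_W\Psi=0$ as well. So the Hamiltonian vector fields $U,W$ preserve $\Psi$, hence also $J$ and, by \eqref{norm}, the product $sy$. Since $Uy=Ws=0$, each preserves both $s$ and $y$. Finally $[U,W]\ip\om=\mathcal L_U\,ds=0$.

(2), (3) In case (2) we may assume that $dy\neq0$ and $s=s(y)$, and we take $k=1$ and $(U_1,t_1)=(U,y)$. In case (3) we take $k=2$ and also $(U_2,t_2)=(W,-s)$. By (1), the vector fields $U_j,JU_j$ are holomorphic and commute. They are non-zero and mutually orthogonal, because $g_\om(U,JW)=Wy=0$. Let $\pi$ be the local holomorphic projection onto the leaf space $B$ of the foliation they span, and put
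\[
u_j=g_\om(U_j,U_j)^{-1},\qquad\al_j=u_j\,g_\om(U_j,\cdot).
\]
Then $\al_j\circ J=u_j\,dt_j$, so $\theta_j=\al_j-iu_j\,dt_j$ has type $(1,0)$. As $dt_j(U_l)=0$ and $dt_j(JU_l)=-\delta_{jl}/u_j$, the map $(\pi,t)$ locally identifies the orbit space of the $U_j$ with a product $B\times D$, and $(\al_j)$ is a connection.

The form $\Up=U_k\ip\cdots\ip U_1\ip\Psi$ is closed by Cartan's formula and is annihilated by all the $U_j,JU_j$. So it descends to a holomorphic volume form on $B$, and $\Psi=\theta_1\w\dots\w\theta_k\w\Up$. The form $\tom=\om-\sum dt_j\w\al_j$ is invariant under the $U_j$, is annihilated by the $U_j,JU_j$, and agrees with $\om$ on their orthogonal complement. So it is a family of positive $(1,1)$-forms on $B$, and we are locally in the situation of \eqref{forms}.

Each $\theta_j\w\Up$ is closed, being one of $\Psi$, $U\ip\Psi$, $-W\ip\Psi$. In \eqref{dtheta} the form $\rho_j$ is real. The terms with two factors $dt$ therefore show that $\partial_lu_j=0$ for $l\neq j$, and that $\rho_j$ has no such terms. Nor does $\rho_j$ have terms with one factor $dt$, since a real $1$-form on $B$ whose product with $\Up$ vanishes is zero. Now \eqref{dom} gives $d_B\tom=0$ and $\rho_j=0$.

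Hence $F_j=d\al_j$ is closed, which by \eqref{dF} is \eqref{I2} or \eqref{II2}. As computed in sections \ref{surfaces} and \ref{curves}, \eqref{norm} is \eqref{I1} or \eqref{II1}, and the curvature forms \eqref{curv} are \eqref{curvI} or \eqref{II4}. In case (2), finally, $0=dd\eta=-s''(y)\,dy\w\om_3$, so $s=Ay-c$.
\end{proof}

\noindent\textbf{Concluding Remarks.}
Where $s$ and $y$ are both constant, Theorem \ref{converse}(1) shows that $\eta$ and $\xi$ are flat, so $N^8$ is locally the product of a Calabi--Yau $3$-fold and a flat torus. It also shows that the condition $\mathcal L_Us=0$, which is assumed in \cite[\S 3.2]{Fowdar}, holds automatically. Neither this part nor Proposition \ref{key} requires $U$ and $W$ to be parallel or orthogonal. Like the originals, Theorems \ref{first} and \ref{second} give holonomy contained in $Spin(7)$. For explicit solutions, and the separate curvature computations showing that their holonomy is the whole group, we refer to \cite{Fowdar}.

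\end{document}
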